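\documentclass[12pt]{article}
\usepackage{amsmath}
\title{\bf Straight--line string as the exact ground state of the string with
massive ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\M}{{\cal M}}
\newcommand{\E}{{\cal E}}
\begin{document}
\maketitle

\begin{abstract}
The einbein field formalism is applied to the Nambu--Goto string with massive
ends, with no assumption on its shape. For arbitrary quark masses the rigidly
rotating straight--line string is proved to be the unique lightest classical
state of given spin. The exact leading trajectory is found in the same way for
every tree-like or ring-like hadron. Near the meson trajectory the error of the
straight--line ansatz is bounded uniformly in time, masses and spin. The
Newton--Wigner coordinate and the brackets of the ground states are derived
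from the full theory. For unequal masses the equal-time conditions are shown to
violate the equations of motion of the rotating straight--line string, unless
the rotation is rigid.
\end{abstract}

In the string picture of confinement a meson is a pair of quarks joined by a
Nambu--Goto string,
\be
S=-\sum_{i=1,2}m_i\int d\tau\sqrt{\dot x_i^2}
-\sigma\int d\tau\int_0^1d\beta\sqrt{(\dot ww')^2-\dot w^2w'^2},
\label{action}
\ee
where $x_1=w(\tau,0)$, $x_2=w(\tau,1)$, and the dot and the prime denote
derivatives in $\tau$ and $\beta$. Baryons, hybrids and multiquark states are
built in the same way from several strings. The masses make the boundary
conditions nonlinear, so in most calculations the string is replaced by the
segment between the quarks,
\be
w_\mu=(1-\beta)x_{1\mu}+\beta x_{2\mu}.
\label{ansatz}
\ee

Kalashnikova and Nefediev \cite{KN} treated theory (\ref{action}),
(\ref{ansatz}) at $m_1=m_2=0$ by means of einbein fields. They reduced it to a
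spherical top with a covariant Newton--Wigner coordinate and reproduced the
spectrum $P^2=2\pi\sigma\sqrt{l(l+1)}$ of \cite{PR,DKS}. They regarded the model
as a first approximation to the leading trajectory, and left it open whether the
usual equal-time conditions agree with the equations of motion once the masses
are restored. For massive ends the rigidly rotating solution has long been known
\cite{CT}, and it was quantized by Soloviev \cite{Sol}. For tension $T$, end
masses $m_A$, $m_B$ and angular velocity $\omega$ its mass and spin are
\be
M=\frac{T}{\omega}\sum_{C=A,B}(\theta_C+\cot\theta_C),\qquad
L=\frac{T}{2\omega^2}\sum_{C=A,B}(\theta_C+\sin\theta_C\cos\theta_C),
\label{traj}
\ee
where the speeds of the ends, $\sin\theta_C$, are fixed by
\be
m_C\,\omega\sin\theta_C=T\cos^2\theta_C,\qquad 0<\theta_C\le\pi/2 .
\label{bc}
\ee

In all these works the shape of the string is an input. For the massless string
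the mode expansion shows that no other shape is lighter at the same spin
\cite{Sch}. For massive ends the same is commonly assumed, but the evidence
known to us comes from small perturbations of the rotating solution
\cite{AOV,Sh1,ZSW}. For baryons it comes from the comparison and the stability
of particular solutions \cite{Sh1,bar,tH}.

Here we prove this property for all states of the full string. We consider any
hadron whose strings, all of tension $\sigma$, form a finite graph $G$ which is
a tree or a ring, with masses $m_i\ge0$ at the vertices. Junctions and free ends
count as vertices, edges are allowed to shrink to points, and a ring is taken to
carry at least one nonzero mass. Severing a tree at one point, or a ring at two
points, divides the vertices into two sets $A$ and $B$ with total masses $m_A$
and $m_B$. We call such a division a cut. Let $\M(L)$ be the function $M(L)$
given by (\ref{traj}), (\ref{bc}) for a cut with the least $|m_A-m_B|$, with
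$T=\sigma$ for a tree and $T=2\sigma$ for a ring. Our main result is that
{\it every classical state with mass $M$ and spin $L>0$ obeys
\be
M\ge\M(L),
\label{main}
\ee
with equality if and only if it is the rigidly rotating straight--line string
(\ref{traj}), (\ref{bc}), doubled in the case of a ring, with the masses of the
two sides of such a cut gathered at its two ends.} After proving it we estimate
the error of ansatz (\ref{ansatz}), extend the canonical description of
\cite{KN} to these ground states, and answer the question about the equal-time
conditions.

We work in the rest frame at a fixed time. A state is given by the string
position $\vec w(\beta)$, which is continuous on $G$, the momentum density
$\vec\pi(\beta)$ and the momenta $\vec p_i$ of the vertices. It is enough that
$\vec w$ be absolutely continuous and $\vec\pi$ integrable, so kinks and cusps
are admitted. In the einbein form the energy is
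\be
M=\int_Gd\beta\left(\frac{\vec\pi^2+\sigma^2\vec w'^2}{2\nu}+\frac\nu2\right)
+\sum_i\left(\frac{\vec p_i^{\,2}+m_i^2}{2\mu_i}+\frac{\mu_i}2\right),
\label{H}
\ee
where the einbeins take their extremal values
\be
\nu=\sqrt{\vec\pi^2+\sigma^2\vec w'^2},\qquad
\mu_i=\sqrt{\vec p_i^{\,2}+m_i^2}.
\label{ein}
\ee
Terms with $\mu_i=0$ are omitted. The idea is to keep the einbeins at their
actual instantaneous values and to use the normal modes of the quadratic form
(\ref{H}). This involves neither an approximation nor the equations of motion.

Let us parametrize the string by its energy, $ds=\nu\,d\beta$, and contract the
pieces which carry none. Then $G$ becomes a graph of total length $N=\int ds$,
and $N>0$ because $L>0$. In integrals over $s$ the prime means $d/ds$. We define
the velocities by $\vec\pi=\nu\vec u$ and $\vec p_i=\mu_i\vec u_i$, and for any
quantity $g$ we write
\be
\av{g}=\int_Gg\,ds+\sum_i\mu_ig_i .
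\label{av}
\ee
With the origin at the centre of energy one has
\be
M=N+\sum_i\mu_i,\qquad\av{\vec w}=0,\qquad
\av{\vec w\times\vec u}=L\vec\jmath,\qquad|\vec\jmath\,|=1,
\label{charges}
\ee
while (\ref{ein}) gives
\be
\av{\vec u^2}+\sigma^2\int\vec w'^2ds=N+\sum_i\left(\mu_i-\frac{m_i^2}{\mu_i}
\right).
\label{vir}
\ee

The lowest frequency $\omega>0$ of the form (\ref{H}) is defined by
\be
\omega^2=\min_{\av{f}=0}\frac{\sigma^2\int f'^2ds}{\av{f^2}},
\label{omega}
\ee
where $f$ runs over the Sobolev space $H^1(G)$. This space is compactly embedded
in the continuous functions, so the minimum is attained. A minimizer $f$
satisfies
\be
\sigma^2\int f'g'ds=\omega^2\av{fg}\quad\mbox{for all }g\in H^1(G).
\label{weak}
\ee
Consider the quantity
\be
D=\av{(\vec u-\omega\vec\jmath\times\vec w)^2}
+\omega^2\av{(\vec\jmath\cdot\vec w)^2}
+\left[\sigma^2\int\vec w'^2ds-\omega^2\av{\vec w^2}\right].
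\label{D}
\ee
Its three terms are nonnegative, the last one by (\ref{omega}). On expanding the
first square one finds that $D$ is the left-hand side of (\ref{vir}) minus
$2\omega L$. Together with (\ref{charges}) this gives the identity
\be
M=\omega L+\frac N2+\sum_i\left(\frac{\mu_i}2+\frac{m_i^2}{2\mu_i}\right)
+\frac D2 .
\label{id}
\ee

Next we need a lower bound for $N$ in terms of $\omega$. Without point masses
this is the Nicaise inequality for metric graphs \cite{Nic}. We borrow the
counting of preimages from its proofs in \cite{Fr,BL} and include the masses.
For a set $U$ let $N_U$ be its length, let $\mu_U$ be the sum of $\mu_i$ over
its vertices, and define $\theta_U$ by
\be
\cot\theta_U=\frac{\omega\mu_U}{T},\qquad 0<\theta_U\le\frac\pi2 .
\label{theta}
\ee
Since $\av f=0$, the minimizer takes both signs. Let $U$ be a connected component
of $\{f>0\}$, normalize $f$ by $\max_Uf=1$, and put $c=1/\sin\theta_U$. Equation
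(\ref{weak}) with $g=f$ on $U$ and $g=0$ elsewhere gives
$\int_U(\sigma^2f'^2-\omega^2f^2)ds=\omega^2\sum_{i\in U}\mu_if_i^2
\le\omega^2\mu_U$. Every value $0<y<1$ is taken by $f$ in $U$ at least once on
a tree and at least twice on a ring, that is, at least $T/\sigma$ times.
Therefore
\be
\begin{split}
\omega^2(c^2N_U+\mu_U)&\ge\int_U\left[\sigma^2f'^2+\omega^2(c^2-f^2)\right]ds
\ge2\sigma\omega\int_U|f'|\sqrt{c^2-f^2}\,ds\\
&\ge2T\omega\int_0^1\sqrt{c^2-y^2}\,dy=T\omega(\cot\theta_U+c^2\theta_U).
\end{split}
\label{chain}
\ee
By (\ref{theta}) this means $\omega N_U\ge T\theta_U$. The same holds for a
component $V$ of $\{f<0\}$. The sets $U$ and $V$ are disjoint and connected, so
there is a cut with the vertices of $U$ in $A$ and those of $V$ in $B$. The
angle (\ref{theta}) decreases when vertices are added, and hence
\be
N\ge N_U+N_V\ge\frac T\omega(\theta_U+\theta_V)
\ge\frac T\omega(\theta_A+\theta_B).
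\label{N}
\ee

We substitute (\ref{N}) into (\ref{id}) and use the Cauchy inequality
$\sum_{i\in C}m_i^2/\mu_i\ge m_C^2/\mu_C$ for $C=A,B$. The result is
\be
M\ge\omega L+h(m_A,\omega,\theta_A)+h(m_B,\omega,\theta_B)+\frac D2,
\label{Mh}
\ee
$$
h(m,\omega,\theta)=\frac T{2\omega}(\theta+\cot\theta)
+\frac{m^2\omega}{2T}\tan\theta,
$$
where the last term is absent for $m=0$. Only a minimization over three numbers
and over the cuts remains. The function $h$ is strictly convex in $\theta$, and
its minimum $F(m,\omega)$ is reached at the root of (\ref{bc}). At this root
\be
\frac{\partial F}{\partial\omega}
=-\frac T{2\omega^2}(\theta+\sin\theta\cos\theta),\qquad
\frac{\partial F}{\partial m}=\cos\theta .
\label{F}
\ee
The root decreases as $m\omega$ grows. So $F$ is strictly convex in $m$, and at
fixed $m_A+m_B$ the sum $F(m_A,\omega)+F(m_B,\omega)$ increases strictly with
$|m_A-m_B|$. Also, $-\partial F/\partial\omega$ falls strictly from $\infty$ to
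$0$, so $\omega L+F(m_A,\omega)+F(m_B,\omega)$ has a unique minimum in $\omega$.
The condition for it is the second equation in (\ref{traj}), and the minimal
value is the first. We arrive at
\be
M\ge\M(L)+\frac D2,
\label{strong}
\ee
which contains (\ref{main}).

The rotation (\ref{traj}) attains the bound: one shrinks to points all the edges
which the cut does not sever. Conversely, let $M=\M(L)$. Then $D=0$, and all the
steps above are equalities, whichever minimizer $f$ is used. By (\ref{N}), $U$
and $V$ exhaust the length of $G$ and contain all vertices with $\mu_i>0$. By
(\ref{chain}), these vertices sit at the maximum or the minimum of $f$, and
almost every intermediate value is taken exactly $T/\sigma$ times. Since
$\sigma^2f''=-\omega^2f$ on the edges, $f$ is not constant on any piece of $U$
or $V$. A tree therefore reduces to the path from the maximum to the minimum,
because a side branch would add preimages.

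The minimizer is now unique up to a factor. Indeed, if some $\mu_i>0$, no
minimizer can vanish at that vertex, and otherwise $G$ is a free segment. So
$D=0$ gives $\vec w=\vec af$ with $\vec a\perp\vec\jmath$, and
$\vec u=\omega\vec\jmath\times\vec w$. This is a rigidly rotating segment with
the masses at its ends. Its cut, $\omega$ and $\theta_C$ minimize (\ref{Mh}), so
they satisfy (\ref{traj}), (\ref{bc}). This completes the proof.

For a baryon with $m_1\ge m_2\ge m_3$, of the $Y$ type with a massless junction
or of the $\Delta$ type, the best cut is $m_A=m_1$, $m_B=m_2+m_3$. Thus {\it at
every spin the lightest baryon has the heaviest quark at one end and a diquark
of the two lighter ones at the other}. No short-range attraction is needed to
form the diquark.

The remainder in (\ref{strong}) also controls the states which lie near the
trajectory. Let us return to the meson (\ref{action}), for which $G=[0,N]$, and
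introduce the conserved quantities
\be
\E=M-m_1-m_2,\qquad\epsilon=\frac{M-\M(L)}{\E},
\ee
so that $D\le2\epsilon\E$. The nonconstant modes of the form (\ref{H}) are
$\cos\left(\omega_ns/\sigma+\arctan(\omega_n\mu_1/\sigma)\right)$, where
\be
\frac{\omega_nN}\sigma+\arctan\frac{\omega_n\mu_1}\sigma
+\arctan\frac{\omega_n\mu_2}\sigma=\pi n,\qquad n=1,2,\ldots
\label{modes}
\ee
The first mode is $f$, and $\omega_1=\omega$. The left-hand side of
(\ref{modes}) is an increasing concave function of the frequency which vanishes
at zero, so $\omega_2\ge2\omega$ for all $N$ and $\mu_i$.

We write $\vec w=\vec af+\vec\xi$ with $\av{\vec\xi\,}=\av{f\vec\xi\,}=0$ and put
$$
E_1=\sigma^2\vec a^2\int f'^2ds,\qquad E_2=\sigma^2\int\vec\xi\,'^2ds,\qquad
W=\omega^2\av{\vec\xi^{\,2}}\le\frac{E_2}4 .
$$
Cross terms vanish by (\ref{weak}), so the square bracket in (\ref{D}) equals
$E_2-W$. If $D_u$ is the first term of (\ref{D}), then
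$\av{\vec u^2}\le2D_u+2(E_1+W)$. The right-hand side of (\ref{vir}) is at least
$\E$, because $\mu_i\ge m_i$. Hence $\E\le3E_1+2D_u+E_2+2W\le3E_1+2D$, and
\be
E_2\le\frac83\,\epsilon\E,\qquad E_1\ge\frac{1-4\epsilon}3\,\E .
\label{E12}
\ee

Let $R_1=|\vec a|\,(f(0)-f(N))$ and $R_2=\int|\vec\xi\,'|\,ds$. The Cauchy
inequality gives $\sigma^2R_2^2\le NE_2$. The phase of $f$ stays within
$[0,\pi]$, so $-f'$ is nonnegative and concave, and its maximum is at most twice
its mean. This gives $NE_1\le2\sigma^2R_1^2$, and for $\epsilon<1/4$
\be
\frac{R_2^2}{R_1^2}\le\frac{2E_2}{E_1}\le\frac{16\epsilon}{1-4\epsilon}.
\label{R12}
\ee
Now choose $\beta=(f(0)-f(s))/(f(0)-f(N))$ as the parameter along the string.
The term $\vec af$ satisfies (\ref{ansatz}) exactly, so the error of the ansatz
is $(1-\beta)(\vec\xi(s)-\vec\xi(0))+\beta(\vec\xi(s)-\vec\xi(N))$. Its length is
at most $R_2$, whereas $|\vec x_1-\vec x_2|\ge R_1-R_2$. For $\epsilon\le1/100$
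inequality (\ref{R12}) gives $R_2/R_1\le4.1\sqrt\epsilon\le0.41$. Thus {\it any
motion of the string (\ref{action}) with $\epsilon\le1/100$ satisfies
\be
\left|\vec w-(1-\beta)\vec x_1-\beta\vec x_2\right|
\le7\sqrt\epsilon\,\left|\vec x_1-\vec x_2\right|
\label{err}
\ee
at every point and for as long as it exists, whatever the masses and the spin.}

The power of $\epsilon$ cannot be improved. If the interior of the rotating
string is displaced along $\vec\jmath$ by an amount of order $\lambda$ at fixed
momenta, then $M$ grows by $O(\lambda^2)$ and $L$ does not decrease. On daughter
trajectories, where $M^2-\M^2$ stays bounded at large $L$, the relative error in
(\ref{err}) is $O(L^{-1/2})$.

The same estimates show that the rigid rotation is nonlinearly stable up to its
phase. As $\epsilon\to0$ at fixed masses and spin, the uniqueness of the minimum
in (\ref{Mh}) drives $\omega$ and $\mu_i$ to their rotational values, and $N$
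follows by (\ref{modes}). At the same time $E_2$, $D_u$ and
$\vec\jmath\cdot\vec a$ tend to zero, and $|\vec a|$ is then fixed by $L$. These
limits are uniform in time because $\epsilon$ is conserved.

We turn to the canonical description of the ground states, again for any tree
or ring. Their brackets follow by restricting the canonical one-form of the full
theory, $\Theta=\int d\beta\,(\pi\,dw)+\sum_i(p_i\,dx_i)$, to the states with
$M=\M(L)$. In an arbitrary frame such a state is
$w_\mu=X_\mu+\rho(\beta)n_\mu$, with $n^2=-1$ and $(nP)=0$. All its momenta are
orthogonal to $n_\mu$, so $d\rho$ drops out and
\be
\Theta=(P\,dX)+(q\,dn),\qquad
q_\mu=\int d\beta\,\rho\,\pi_\mu+\sum_i\rho_ip_{i\mu}.
\label{Theta}
\ee
By (\ref{charges}), $(qP)=(qn)=0$ and $q^2=-L^2$. As in \cite{KN,Sol}, we expand
$n_\mu=n_ae_{a\mu}$ and $q_\mu=q_ae_{a\mu}$ in three vectors $e_a(P)$ with
$(e_aP)=0$ and $(e_ae_b)=-\delta_{ab}$. With the antisymmetric quantities
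$\Gamma_{ab\mu}=(e_a\,\partial e_b/\partial P^\mu)$ and $S_{ab}=n_aq_b-n_bq_a$
one has $(q\,dn)=-q_a\,dn_a-\frac12S_{ab}\Gamma_{ab\mu}dP^\mu$. Up to a total
differential, therefore,
\be
\Theta=(P\,dQ)-q_a\,dn_a,\qquad Q_\mu=X_\mu+\frac12S_{ab}\Gamma_{ab\mu}.
\label{NW}
\ee

So the components of $Q_\mu$ commute and are conjugate to $P_\mu$, which makes
$Q_\mu$ the covariant Newton--Wigner coordinate \cite{NW}. Both commute with the
variables $n_a$, $S_{ab}$ of a top with spin $\vec n\times\vec q$. These are the
variables found in \cite{KN}. The masses and the topology enter only through the
single constraint $P^2=\M^2(L)$, and for distinguishable ends the quantization
of the top gives
\be
P^2=\M^2\left(\sqrt{l(l+1)}\right).
\label{spec}
\ee
For a massless meson $\M^2=2\pi\sigma L$, and the spectrum of \cite{KN} is
recovered. For a massive meson (\ref{spec}) is the spinless rotator spectrum of
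\cite{Sol} without its phenomenological shift. What is new is that the phase
space being quantized is exactly the set of ground states of the full classical
theory, for baryons and multiquark states as well. We stress that
(\ref{main}) is a classical statement. The zero-point vibrations about these
states, which shift the intercept \cite{ZSW}, are not contained in (\ref{spec}).

Finally we consider the straight--line theory itself, that is, action
(\ref{action}) with ansatz (\ref{ansatz}) inserted, for $m_1,m_2>0$. Its string
Lagrangian is $-\sigma\sqrt{-x^2}\int d\beta\sqrt{\dot w_\perp^2}$, where
$\perp$ marks the part orthogonal to the spacelike vector $x=x_1-x_2$. The
Hessian of $-\sqrt{a^2}$ is nonnegative and vanishes only along $a$. So the
quark terms restrict a null vector of the velocity Hessian to the form
$(c_1\dot x_1,c_2\dot x_2)$, and the string term requires $c_1=c_2$ unless
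$\dot x_{1\perp}\parallel\dot x_{2\perp}$. The rotating string thus has only one
constraint and seven degrees of freedom. The constraint $(Px)=0$ of the massless
theory is lost, and the relative time, treated perturbatively in \cite{BS}, is
dynamical.

This extra degree of freedom cannot bring the mass below $\M(L)$. The Noether
charges are integrals of the Nambu--Goto densities along the segment
(\ref{ansatz}), which now need not be simultaneous in the rest frame. In that
frame put $\vec K(\beta)=\vec p_1+\int_0^\beta\vec\pi\,d\beta$, so that
$\vec K(1)=-\vec p_2$ and $L\vec\jmath=\int\vec K\times\vec w'\,d\beta$. Write
the part of $\vec K$ orthogonal to $\vec\jmath$ as $k\vec b_1$, with $k\ge0$ and
$|\vec b_1|=1$. Let $\vec b_2=\vec\jmath\times\vec b_1$ and
$\ell'=\vec b_2\cdot\vec w'$. Then $k'=\vec b_1\cdot\vec\pi$ almost everywhere,
and $L=\int k\ell'd\beta$. The vectors $\pi_\mu\pm\sigma w'_\mu$ are null and
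future directed. Projecting their spatial parts on the unit vectors
$\vec b_1\cos\chi\pm\vec b_2\sin\chi$ and maximizing over $\chi$, we get
\be
\pi_0=\frac12|\vec\pi+\sigma\vec w'|+\frac12|\vec\pi-\sigma\vec w'|
\ge\sqrt{k'^2+\sigma^2\ell'^2}.
\ee
Take the equal-time state with position $\ell(\beta)$ along one axis, and with
momentum density $k'$ and quark momenta $k(0)$, $-k(1)$ along a perpendicular
axis. It has zero total momentum, spin $L$ and energy at most $M$, so
(\ref{main}) follows again.

In practice the relative time is removed by putting \cite{DKS}
\be
x_{10}=x_{20}=\tau
\label{eq}
\ee
in the action and varying only $\vec x_1$ and $\vec x_2$. It is known that a
rotating straight string with radial motion does not solve the equations of the
full string \cite{Nes}. The question raised in \cite{KN} is whether (\ref{eq})
respects even the weaker equations of theory (\ref{action}), (\ref{ansatz}).

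Take a solution of the equal-time model with $\vec P=0$ and $L>0$. The string is
orthogonal to the conserved vector $\vec\jmath$. So all its points have the same
velocity along $\vec\jmath$, which vanishes because $\vec P=0$, and the motion
is planar. Let $\vec x_2-\vec x_1=r\vec n$ with $|\vec n|=1$, let
$\vec e=\vec\jmath\times\vec n$, and put
$$
\dot{\vec n}=\Omega\vec e,\quad\dot{\vec w}=v\vec e+z\vec n,\quad
\gamma=(1-v^2)^{-1/2},\quad\alpha=\vec e\cdot\ddot{\vec w}-2\Omega z .
$$
The functions $v$, $z$ and $\alpha$ are linear in $\beta$, and
$v_2-v_1=\Omega r$. The einbein is $\nu=\sigma r\gamma$, and $\vec P=0$ reads
\be
\av v=0,\qquad\mu_1z_1+\mu_2z_2=0 .
\label{P0}
\ee
In particular $\Omega\ne0$, since otherwise $v\equiv0$ and $L=0$.

Near a given instant the sheet is a graph over the line occupied by the string.
This graph has zero slope and zero curvature at that instant, and $\alpha$ is its
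second time derivative. The variation of the string term is therefore
\be
-\sigma\int d\tau\int_0^1d\beta\,r\gamma^3\alpha\,
(\vec e\cdot\delta\vec w-v\,\delta w_0),
\label{var}
\ee
plus boundary terms. The latter vanish if $\delta x_i$ is a combination of
$\dot x_i$ and the normal $(v_i,\vec e\,)$ to the sheet. The spatial variation
$\delta\vec x_i\propto\vec e-v_i\dot{\vec x}_i$ is of this kind, and it gives two
of the equations of the equal-time model,
\be
\mu_i(\alpha_i+2\Omega z_i)
+\sigma r(1-v_i^2)\int_0^1\phi_i\gamma^3\alpha\,d\beta=0,\qquad
\phi_1=1-\beta,\quad\phi_2=\beta .
\label{eom}
\ee
We add them and use (\ref{P0}) and
$\phi_1v_1^2+\phi_2v_2^2=v^2+\beta(1-\beta)\Omega^2r^2$ to obtain
\be
\av\alpha=\sigma r^3\Omega^2I,\qquad
I=\int_0^1\beta(1-\beta)\gamma^3\alpha\,d\beta .
\label{I}
\ee
Modulo spatial variations, those lost by imposing (\ref{eq}) are
$\delta x_{i\mu}=\eta_i(\tau)\dot x_{i\mu}$. They leave the quark terms
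unchanged, and by (\ref{var}) they give
$\delta S=\sigma\int d\tau\,(\eta_1-\eta_2)\,\Omega r^2I$. So exactly one
equation is missing from the equal-time model, namely $I=0$.

For $m_1=m_2$ the equal-time Lagrangian is even and strictly convex in the
velocity of the midpoint, so $\vec P=0$ puts the midpoint at rest. Then $v$ and
$\alpha$ are odd under $\beta\to1-\beta$, and $I=0$ holds automatically.

Now let $m_1\ne m_2$ and $I=0$. By (\ref{P0}) and (\ref{I}) the linear functions
$\alpha$ and $v$ both have zero average, so $\alpha=\lambda v$ and
$\lambda\int\beta(1-\beta)\gamma^3v\,d\beta=0$. Since $\gamma^3v$ is an odd
increasing function of $v$, pairing $\beta$ with $1-\beta$ shows that the
integral has the sign of $v_1+v_2$. If $v_1+v_2$ vanished, (\ref{P0}) would give
$\mu_1=\mu_2$ and $z_1=-z_2$, and the masses $m_i=\mu_i\sqrt{1-v_i^2-z_i^2}$
would be equal. Hence $\alpha=0$, and (\ref{eom}) gives $z_1=z_2=0$. When this
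holds at all times, $r$ and $v$ are constant and the rotation is rigid.

Thus {\it in the rest frame and at nonzero spin, conditions (\ref{eq}) respect
the equations of motion of the straight--line string if and only if the masses
are equal or the rotation is rigid.} For unequal masses the equal-time model has
the correct classical leading trajectory, but none of its radial excitations
with $L>0$ is a motion of theory (\ref{action}), (\ref{ansatz}).

\end{document}
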